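\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\mathchardef\mhyphen="2D
\newcommand{\ACA}{\ensuremath{\mathbf{ACA_0}}}
\newcommand{\ACAp}{\ensuremath{\mathbf{ACA_0^+}}}
\newcommand{\ATR}{\ensuremath{\mathbf{ATR_0}}}
\newcommand{\PCA}[1]{\ensuremath{\mathbf{\Pi}^1_{#1}\mhyphen\mathbf{CA_0}}}
\newcommand{\DCA}[1]{\ensuremath{\mathbf{\Delta}^1_{#1}\mhyphen\mathbf{CA_0}}}
\newcommand{\Ztwo}{\ensuremath{\mathbf{Z_2}}}
\newcommand{\IHT}{\ensuremath{\mathbf{IHT}}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\EU}{\exists\mathfrak{U}}
\newcommand{\EUm}{\exists\mathfrak{U}_{\min}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}{{\upharpoonright}}
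\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\FS}{\mathrm{FS}}

\begin{document}

\title{The Extent of Conservativity for Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that adding a non-principal ultrafilter to \PCA{k} is conservative if and only if $k\leq 2$. For larger $k$, and for full second-order arithmetic, the extension is $\Pi^1_4$-conservative but proves a $\Sigma^1_4$ sentence which is not a theorem even of ZF. The same is true when the ultrafilter is required to be a minimal idempotent.
\end{abstract}

\maketitle

\section{Introduction}
Many statements about countable objects are most easily proved with the help of a non-principal ultrafilter on $\N$. Such an ultrafilter is a third-order object, and its existence is a fragment of the axiom of choice, so one would like to know when it can be removed from the proof. To make this precise, one takes a theory of second-order arithmetic, adds a predicate for the ultrafilter, allows the predicate in the set existence axioms, and asks whether any new second-order sentence has become provable.

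Towsner \cite{towsner} showed that the answer is no for \ACA{}, \ATR{}, and \PCA{1}; for \ACA{} see also Enayat \cite{enayat} and Kreuzer \cite{kreuzer12}. The strongest results we know of are those of Montalb\'an and Shore \cite{ms}. They proved that even an idempotent ultrafilter is conservative over \ACAp{}, \ATR{}, \PCA{1}, and \PCA{2}, and over \ACA{} with the Iterated Hindman's Theorem, \IHT. For full second-order arithmetic, \Ztwo{}, they obtained conservativity for $\Pi^1_4$ sentences, leaving open whether this restriction is needed. In the presence of dependent choice an ultrafilter is fully conservative, by an argument going back to Levin (see \cite{coquand}). For minimal idempotent ultrafilters, Kreuzer \cite{kreuzermin} proved $\Pi^1_2$-conservativity, in a higher-order setting, over a strengthening of the Auslander--Ellis theorem whose own strength he left open.

Here we determine exactly how far up the hierarchy \PCA{k} conservativity extends, and show that the restriction to $\Pi^1_4$ sentences is needed:
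\begin{itemize}
\item There is a $\Sigma^1_4$ sentence which follows from \DCA{3} with a non-principal ultrafilter, but is provable neither in \Ztwo{} nor, if ZF is consistent, in ZF (Theorems \ref{provable} and \ref{unprovable}).
\item A minimal idempotent ultrafilter is conservative over $\ACA+\IHT$, \ATR{}, \PCA{1}, and \PCA{2}, and is $\Pi^1_4$-conservative over every \PCA{k} and over \Ztwo{} (Theorem \ref{main}).
\end{itemize}

The first of these is the main result. Its proof produces a model containing a definable sequence of sets of reals with no choice function, arranged so that any non-principal ultrafilter singles out a member of each set. The ultrafilter must decide countably many subsets of $\N$ attached to the $n$th set. No way of making these decisions treats all members of the $n$th set alike: the decisions depend on a well-defined, finite, nonempty collection of its members, and we may choose the first of these.

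\section{Theories of Comprehension with an Ultrafilter}
We follow \cite{simpson} for the language $\mathcal{L}^2$ of second-order arithmetic and its usual theories. In particular, \Ztwo{} has full comprehension but no choice scheme. As in \cite{towsner}, set terms are closed under the operation $V\mapsto V_t=\{s\mid (t,s)\in V\}$, and $\mathcal{L}^\UU$ is obtained by adding atomic formulas $V\in\UU$ for set terms $V$. A formula of $\mathcal{L}^\UU$ is \emph{arithmetic} if it has no set quantifiers, and the classes $\Sigma^1_k$ and $\Pi^1_k$ are built from these formulas as usual.

\begin{definition}
The axioms $\EU$ say that the members of $\UU$ are infinite, that $\UU$ is closed under supersets and binary intersections, and that $\UU$ contains each set or its complement. The theory $T+\EU$ consists of $\EU$ and the axioms of $T$, with the schemes of $T$ extended to the corresponding formulas of $\mathcal{L}^\UU$.
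\end{definition}

Our sentence will be a weakening of one instance of countable choice. To state it we need a supply of constructible functions.

\begin{definition}\label{families}
Working in $L$, define $\eta_\alpha$ and $c_\alpha$ by recursion on $\alpha<\omega_1$. Let $\eta_\alpha$ be the least ordinal $\eta$ above all earlier $\eta_\beta$ such that $L_\eta$ satisfies ZFC without power set and contains all earlier $c_\beta$. This ordinal is countable. Let $c_\alpha=\langle c_{\alpha,\tau}\mid\tau\in\N\rangle$ be the $<_L$-least element of $(\N^\N)^\N$ which is Cohen generic over $L_{\eta_\alpha}$. For $\tau\in\N$, put
\[B_\tau=\{c_{\alpha,\tau}\mid\alpha<\omega_1^L\}.\]
\end{definition}

The recursion is $\Sigma_1$ over $L_{\omega_1^L}$, so the relation $f\in B_\tau$ is $\Sigma^1_2$. The relation $A\in L[Y]$ between reals is also $\Sigma^1_2$ (see \cite[Chapter 25]{jech} for both points). We fix $\Sigma^1_2$ formulas of $\mathcal{L}^2$ defining these two relations. Nothing in this section depends on a weak theory being able to prove anything about them.

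\begin{definition}
A \emph{triple} is $X=(n,y,r)$ with $n\in\N$, $y:\N\times\N\to 2$, and $r:\N\to\N$. We call $n$ its \emph{level}, and write $y_j=\{m\mid y(j,m)=1\}$. We write $X\res k$ for the finite object $(n,y\res(k\times k),r\res k)$, which we identify with its code in $\N$.

The triple $X$ is \emph{good} if for every $k$ and every $f\in B_{X\res k}$, the function $r$ dominates $f$, that is, $r(m)\geq f(m)$ for all but finitely many $m$.

For triples $X=(n,y,r)$ and $X'=(n,y',r')$, put
\[\delta(X,X')=\{j\mid y_j\sd y'_j\text{ is cofinite}\}.\]
We say $X$ and $X'$ are \emph{parallel} if every $y_j\sd y'_j$ is finite or cofinite.
\end{definition}

Being good is a $\Pi^1_2$ property. We code a triple by a single set $X$ in a fixed way, with $y_j=(X_1)_j$, and we code a finite set of triples by the join of its members.

\begin{definition}
Let $X$ be a triple of level $n$ and let $A\subseteq\N$. A finite set $\mathcal{F}$ of triples \emph{supports} $(X,A)$ if there is an $X'\in\mathcal{F}$ of level $n$ with $A\sd\delta(X,X')\in L[\mathcal{F}]$.

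The formula $\Sel(X,A,W)$ says that there is a finite set $\mathcal{F}$ of good triples such that:
\begin{itemize}
\item $\mathcal{F}$ supports $(X,A)$,
\item no set obtained from $\mathcal{F}$ by deleting one triple of level $n$ supports $(X,A)$, and
\item $W$ is the lexicographically least member of $\mathcal{F}$ of level $n$.
\end{itemize}
\end{definition}

Supporting is $\Sigma^1_2$, so $\Sel$ is $\Sigma^1_3$. These computations only merge quantifiers of the same kind, and are valid in \ACA.

\begin{definition}
$\Theta$ is the sentence of $\mathcal{L}^2$ stating that if
\begin{enumerate}
\item[(H1)] there is a good triple of every level,
\item[(H2)] any two good triples of the same level are parallel,
\item[(H3)] for every good $X$ and every $A$ there is a $W$ with $\Sel(X,A,W)$, and
\item[(H4)] whenever $X,X'$ are good triples of the same level, $A\sd A'=\delta(X,X')$, $\Sel(X,A,W)$, and $\Sel(X',A',W')$, we have $W=W'$,
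\end{enumerate}
then there is a $Z$ such that, for every $n$, $Z_n$ is a good triple of level $n$.
\end{definition}

The hypotheses (H1) and (H3) are $\Pi^1_4$, the hypotheses (H2) and (H4) are $\Pi^1_3$, and the conclusion is $\Sigma^1_3$. So $\Theta$ is equivalent over \ACA{} to a $\Sigma^1_4$ sentence.

\begin{theorem}\label{provable}
$\DCA{3}+\EU$ proves $\Theta$.
\end{theorem}
\begin{proof}
Assume (H1)--(H4). For a triple $X=(n,y,r)$, the set $u(X)=\{j\mid y_j\in\UU\}$ exists by arithmetic comprehension. If $y_j\sd y'_j$ is finite then $\UU$ contains both or neither of $y_j,y_j'$, and if it is cofinite then $\UU$ contains exactly one of them. So by (H2), good triples $X,X'$ of the same level satisfy
\[u(X)\sd u(X')=\delta(X,X').\]

Let $R(n,W)$ say that there are $X$ and $A$ such that $X$ is a good triple of level $n$, $A=u(X)$, and $\Sel(X,A,W)$. This is a $\Sigma^1_3$ formula of $\mathcal{L}^\UU$, and it implies that $W$ is a good triple of level $n$. For each $n$ there is a $W$ with $R(n,W)$, by (H1) and (H3), and there is only one, by (H4) and the displayed equation. Hence
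\[\exists W(R(n,W)\wedge m\in W)\leftrightarrow\forall W(R(n,W)\rightarrow m\in W).\]
By $\Delta^1_3$ comprehension the pairs $(n,m)$ satisfying these formulas form a set $Z$, which is as required.
\end{proof}

\section{Forcing over $L$}
We now build a model of ZF in which $\Theta$ fails. It is a symmetric extension with finite supports, like Cohen's first model. We add infinitely many parallel triples of each level, and make each of them good by the conditions of Hechler forcing. Marking a real by the pattern of generic objects that it produces is an idea from the coding methods of Jensen and Solovay \cite{js} and Harrington \cite{harrington}. Lemma \ref{onlygood} below plays the role that the uniqueness of generics for products of Jensen's forcing plays in \cite{kl} and \cite{fgk}.

The coding rests on the following independence property of the sets $B_\tau$.

\begin{lemma}\label{independent}
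For every $\tau$ and every real $z\in L$ there is an $f\in B_\tau$ such that, whenever $g_1,\ldots,g_s\in\bigcup_{\rho\neq\tau}B_\rho$, no function arithmetic in $z,g_1,\ldots,g_s$ dominates $f$.
\end{lemma}
\begin{proof}
Choose $\alpha$ so that $z$ belongs to $K=L_{\eta_\alpha}$, and let $f=c_{\alpha,\tau}$. Write each $g_i$ as $c_{\gamma,\rho}$ with $\rho\neq\tau$. Those with $\gamma<\alpha$ belong to $K$. Let $\gamma_1<\cdots<\gamma_t$ be the values of $\gamma$ above $\alpha$ which occur. Each $c_{\gamma_i}$ is generic over $K[c_\alpha,c_{\gamma_1},\ldots,c_{\gamma_{i-1}}]$, since this model is contained in $L_{\eta_{\gamma_i}}$. By the product lemma, $(c_\alpha,c_{\gamma_1},\ldots,c_{\gamma_t})$ is Cohen generic over $K$, and so $f$ is Cohen generic over the extension of $K$ by all the other entries of this tuple. That extension contains every function arithmetic in $z,g_1,\ldots,g_s$, and none of its functions dominates $f$.
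\end{proof}

\begin{definition}
An \emph{index} is a pair $a=(n,i)\in\N\times\N$, and its \emph{level} is $n$. We define a forcing $\PP\in L$. A \emph{condition} $p$ consists of a finite set $I_p$ of indices, a \emph{length} $\ell_p\geq 1$, and, for each $a\in I_p$:
\begin{itemize}
\item a \emph{stem} $t^p_a=(n,y^p_a,r^p_a)$, where $n$ is the level of $a$, $y_a^p:\ell_p\times\ell_p\to2$, and $r^p_a:\ell_p\to\N$, and
\item a finite \emph{side set} $E^p_a\subseteq\bigcup_{k\leq\ell_p}B_{t^p_a\res k}$.
\end{itemize}
We put $q\leq p$ if $I_q\supseteq I_p$, $\ell_q\geq\ell_p$, and for all $a,b\in I_p$:
\begin{enumerate}
\item $t^q_a\res\ell_p=t^p_a$ and $E^q_a\supseteq E^p_a$,
\item $r^q_a(m)\geq f(m)$ whenever $f\in E^p_a$ and $\ell_p\leq m<\ell_q$, and
\item if $a$ and $b$ have the same level and $j<\ell_p\leq m<\ell_q$, then
\[y^q_a(j,m)+y^q_b(j,m)\equiv y^p_a(j,\ell_p-1)+y^p_b(j,\ell_p-1)\pmod 2.\]
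\end{enumerate}
For $F\subseteq I_p$, the condition $p\res F$ is obtained by discarding the indices outside $F$ and keeping the length. We write $\PP_F=\{p\in\PP\mid I_p=F\}$.
\end{definition}

Clause (3) says that, for $j<\ell_p$, the parity of $y^q_a(j,m)+y^q_b(j,m)$ is constant from $m=\ell_p-1$ on, which makes it clear that $\leq$ is transitive. If (3) holds for $a,c$ and for $c,b$, all of the same level, then it holds for $a,b$. Between conditions of equal length, (2) and (3) are vacuous. Thus $p\leq p\res F$, and two conditions $p,q$ of equal length which agree on their common indices have a common extension $p\cup q$. Conditions which differ only in their side sets are compatible, so $\PP$ and the $\PP_F$ are ccc.

\begin{lemma}\label{lift}
If $F\subseteq I_p$, $q\in\PP_F$, and $q\leq p\res F$, then there is a $p'\leq p$ with $I_{p'}=I_p$ and $p'\res F=q$, whose side sets outside $F$ are those of $p$.
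\end{lemma}
\begin{proof}
We must extend the stem at each $a\in I_p\setminus F$ to length $\ell_q$. Extend $r^p_a$ by values large enough for (2). Let $n$ be the level of $a$. For $j<\ell_p\leq m<\ell_q$, put
\[y^{p'}_a(j,m)\equiv y^p_a(j,\ell_p-1)+d_n(j,m)\pmod 2,\]
where $d_n(j,m)\equiv y^q_b(j,m)+y^p_b(j,\ell_p-1)$ for any $b\in F$ of level $n$, and $d_n(j,m)=0$ if there is no such $b$. The choice of $b$ is irrelevant because $q\leq p\res F$. Set the remaining new values to $0$. The displayed congruence now holds for every index of level $n$ in $I_p$, and this gives (3).
\end{proof}

In particular, taking $F=\emptyset$, any condition can be lengthened without changing its indices or side sets. Any new index can be added as well, with an arbitrary stem and an empty side set.

Let $G$ be $\PP$-generic over $L$. The stems at $a$ of the conditions in $G$ fit together into a triple $X_a=(n,y_a,r_a)$. By genericity these triples are distinct. If $p\in G$, $a\in I_p$, $k\leq\ell_p$, and $f\in B_{X_a\res k}$, then it is dense below $p$ to put $f$ in the side set at $a$; so $X_a$ is good, by (2). By (3), triples $X_a,X_b$ of the same level are parallel, and
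\begin{equation}\label{read}\tag{$*$}
j\in\delta(X_a,X_b)\iff y^p_a(j,\ell_p-1)\neq y^p_b(j,\ell_p-1)
\end{equation}
whenever $p\in G$, $a,b\in I_p$, and $j<\ell_p$.

From now on $F,F',H$ are finite sets of indices. Put $G_F=G\cap\PP_F$ and $M_F=L[\langle X_a\mid a\in F\rangle]$.

\begin{lemma}\label{generic}
$G_F$ is $\PP_F$-generic over $L$, and $M_F=L[G_F]$.
\end{lemma}
\begin{proof}
If $p\in G$ and $F\subseteq I_p$ then $p\res F\in G_F$, so $G_F$ is a filter. If $D$ is dense in $\PP_F$ then $\{p\mid F\subseteq I_p\text{ and }p\res F\in D\}$ is dense in $\PP$ by Lemma \ref{lift}, so $G_F$ is generic. Clearly $M_F\subseteq L[G_F]$.

Call $p\in\PP_F$ \emph{obeyed} if $t^p_a=X_a\res\ell_p$ for all $a\in F$ and, for every $\ell\geq\ell_p$, the condition with stems $X_a\res\ell$ and the side sets of $p$ extends $p$. Every member of $G_F$ is obeyed. Any two obeyed conditions are compatible: take long enough stems $X_a\res\ell$, and the unions of the side sets. A condition compatible with every member of a generic filter belongs to it, so $G_F$ is the set of obeyed conditions, and this set is in $M_F$.
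\end{proof}

Next we check that no triple has become good by accident.

\begin{lemma}\label{onlygood}
The good triples in $M_F$ are exactly the $X_a$ with $a\in F$.
\end{lemma}
\begin{proof}
Suppose $X=(n,y,r)\in M_F$ is good and differs from each $X_a$, $a\in F$. For large enough $k$, the code $\tau=X\res k$ differs from $X_a\res k'$ for all $a\in F$ and all $k'$. So the side sets of all conditions in $G_F$ are contained in $\bigcup_{\rho\neq\tau}B_\rho$.

Work in $L$, forcing with $\PP_F$. Let $\dot r$ be a name for an element of $\N^\N$ whose value is $r$. For each $m$ choose a maximal antichain $D_m$ of conditions deciding $\dot r(m)$. The $D_m$ are countable, so there is a real $z$ coding all of them, together with the values their members decide. Let $f\in B_\tau$ be given by Lemma \ref{independent} for this $z$. Since $X$ is good, there are $p\in G_F$ and $m_0$ such that $p$ forces $\dot r(m)\geq f(m)$ for all $m\geq m_0$. Let $h(m)$ be the least value given to $\dot r(m)$ by a member of $D_m$ compatible with $p$. Then $h$ dominates $f$.

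If $p,q\in\PP_F$ are compatible then they have a common extension with side sets $E^p_a\cup E^q_a$. Conversely, any stems extending those of $p$ and $q$ form a condition with these side sets. So compatibility only asserts the existence of a length and finitely many stems satisfying (1)--(3) with respect to both $p$ and $q$, and this is arithmetic in $p$ and $q$. It follows that $h$ is arithmetic in $z$ and the finitely many functions in the side sets of $p$, contrary to the choice of $f$.
\end{proof}

The level-preserving permutations of the indices act on $\PP$ by automorphisms. Let $M$ be the symmetric extension of $L$ determined by this group and the filter generated by the pointwise stabilizers of finite sets of indices (see \cite[Chapter 15]{jech}). Then $M$ is a transitive model of ZF with $L\subseteq M\subseteq L[G]$, and it contains each $X_a$.

Call a $\PP$-name \emph{$F$-invariant} if it is fixed by each of these permutations which fixes $F$ pointwise. Every element of $M$ has an $F$-invariant name for some $F$. By Lemma \ref{generic}, every subset of $\N$ in $M_F$ has a name consisting of pairs $(\check\jmath,p)$ with $p\in\PP_F$, and such a name is $F$-invariant.

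\begin{lemma}\label{support}
If $\dot A$ is $F$-invariant, $F\subseteq I_p$, and $p$ decides $j\in\dot A$, then $p\res F$ decides it in the same way. Consequently a subset of $\N$ belongs to $M$ if and only if it belongs to some $M_F$.
\end{lemma}
\begin{proof}
Otherwise some $q\leq p\res F$ makes the opposite decision. Applying a permutation which fixes $F$ pointwise, we may assume $I_q\cap I_p=F$. Lemma \ref{lift} gives $p'\leq p$ with $I_{p'}=I_p$ and $p'\res F=q\res F$. Then $p'\cup q$ extends both $p$ and $q$, a contradiction.

So if $A\subseteq\N$ has an $F$-invariant name $\dot A$, then $A=\{j\mid\exists p\in G_F\ p\Vdash j\in\dot A\}\in M_F$. Conversely $M_F\subseteq M$, since $M$ is an inner model containing $\langle X_a\mid a\in F\rangle$.
\end{proof}

The next two lemmas will give (H4). The first adapts the argument for least supports in Cohen's model \cite{hl}. It needs a hypothesis on levels because triples of the same level are not mutually generic.

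\begin{lemma}\label{intersect}
Suppose that every level which occurs in both $F$ and $F'$ occurs in $H=F\cap F'$. If $A\subseteq\N$ belongs to $M_F$ and to $M_{F'}$, then $A\in M_H$.
\end{lemma}
\begin{proof}
Take an $F$-invariant name $\dot A$ and an $F'$-invariant name $\dot A'$ for $A$, and a $p\in G$ with $F\cup F'\subseteq I_p$ which forces $\dot A=\dot A'$. We claim that $j\in A$ if and only if there is a $q\in\PP_F$ such that
\[q\leq p\res F,\qquad q\res H\in G_H,\qquad q\Vdash j\in\dot A.\]
This defines $A$ in $M_H$. The forward direction follows from Lemma \ref{support}.

Suppose there is such a $q$, but $j\notin A$. Take a member of $G$ below $p$ and $q\res H$ which forces $j\notin\dot A'$, and let $q'$ be its restriction to $F'$. Then $q'\leq p\res F'$, $q'\res H\leq q\res H$, and $q'\Vdash j\notin\dot A'$. By Lemma \ref{lift} there is a $q''\leq q$ in $\PP_F$ with $q''\res H=q'\res H$. The condition $q''\cup q'$ extends $p\res(F\cup F')$. Indeed, the only thing to check is (3) for $a\in F$ and $b\in F'$ of the same level, and this follows by passing through an index of that level in $H$. By Lemma \ref{lift} again, $p$ and $q''\cup q'$ have a common extension. It forces $j\in\dot A$, $j\notin\dot A'$, and $\dot A=\dot A'$, which is impossible.
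\end{proof}

The second is a version of Feferman's argument \cite{feferman} of complementing a tail of a generic set.

\begin{lemma}\label{flip}
Let $a\in F$ and $b\in F'$ have level $n$. If there are $A\in M_F$ and $A'\in M_{F'}$, both subsets of $\N$, with $A\sd A'=\delta(X_a,X_b)$, then $F\cap F'$ contains an index of level $n$.
\end{lemma}
\begin{proof}
Suppose it does not. Take an $F$-invariant name $\dot A$ for $A$, an $F'$-invariant name $\dot A'$ for $A'$, and a $p$ with $F\cup F'\subseteq I_p$ which forces $\dot A\sd\dot A'=\delta(\dot X_a,\dot X_b)$. Let $j=\ell_p$, and choose $q\leq p$ with $\ell_q>j$ deciding both $j\in\dot A$ and $j\in\dot A'$. Let $q_0\leq q$ have length $\ell_q+1$ and the same indices and side sets as $q$. Obtain $q_1$ from $q_0$ by changing the value $y^{q_0}_c(j,\ell_q)$ for every $c\in F$ of level $n$.

The stems of $q_1$ still extend those of $q$, so $q_1$ is a condition. We have $q_1\leq p$, because (3) for $p$ concerns only first coordinates below $j$. We have $q_1\res F\leq q\res F$, because all indices of level $n$ in $F$ were changed together. Finally $q_1\res F'=q_0\res F'\leq q\res F'$, because no index in $F'$ was changed.

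By Lemma \ref{support}, both $q_0$ and $q_1$ decide $j\in\dot A$ and $j\in\dot A'$ as $q$ does. As both extend $p$, they decide $j\in\delta(\dot X_a,\dot X_b)$ in the same way. But the value at $a$ was changed and the value at $b$ was not, so by \eqref{read} they decide it in opposite ways.
\end{proof}

\begin{lemma}\label{fails}
$\Theta$ is false in $M$.
\end{lemma}
\begin{proof}
By Shoenfield's theorem, being good and supporting have the same meaning in $M$ as in $L[G]$. By Lemmas \ref{onlygood} and \ref{support}, the good triples of $M$ are exactly the $X_a$, so (H1) and (H2) hold. Any real $Z\in M$ lies in some $M_F$, which has good triples of only finitely many levels, so the conclusion of $\Theta$ fails.

Fix a good $X\in M$ of level $n$ and a subset $A$ of $\N$ in $M$. For each index $c$ of level $n$ put $A^c=A\sd\delta(X,X_c)$. Since all good triples of level $n$ in $M$ are parallel,
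\[A^c\sd A^d=\delta(X_c,X_d).\]
Call $F$ a \emph{support} if $\{X_c\mid c\in F\}$ supports $(X,A)$. This means that $A^c\in M_F$ for some $c\in F$ of level $n$, and by the displayed equation it then holds for every such $c$. A superset of a support is a support. Call a support \emph{reduced} if it ceases to be one when any index of level $n$ is deleted.

There is an $F$ which contains the index of $X$ and has $A\in M_F$. It is a support, and by deleting indices of level $n$ we reach a reduced support. This proves (H3).

We claim that if $F$ is a reduced support and $F'$ is any support, then every index of level $n$ in $F$ belongs to $F'$. By the displayed equation and Lemma \ref{flip}, there is a $c\in F\cap F'$ of level $n$. Let $F''$ consist of $F'$ together with all indices in $F$ of level other than $n$. Then $A^c\in M_F\cap M_{F''}$, and every level occurring in $F$ occurs in $F\cap F''$. By Lemma \ref{intersect}, $F\cap F''$ is a support. It differs from $F$ only at level $n$, and $F$ is reduced, so $F\cap F''=F$. This proves the claim.

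Thus all reduced supports have the same indices of level $n$, and there is just one $W$ with $\Sel(X,A,W)$. If $X'$ is another good triple of level $n$ and $A\sd A'=\delta(X,X')$, then $A'\sd\delta(X',X_c)=A^c$ for all $c$ of level $n$. So $(X',A')$ has the same supports as $(X,A)$, and selects the same $W$. This proves (H4).
\end{proof}

\begin{theorem}\label{unprovable}\leavevmode
\begin{enumerate}
\item If ZF is consistent then it does not prove $\Theta$.
\item There is a countable $\beta$-model of \Ztwo{} in which $\Theta$ fails.
\item If $T$ is \Ztwo{}, or is \DCA{k} or \PCA{k} with $k\geq3$, then $T+\EU$ is not $\Sigma^1_4$-conservative over $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part follows from Lemma \ref{fails} in the usual way. For the second, the subsets of $\N$ in $M$ form a $\beta$-model of $\Ztwo+\neg\Theta$, and in $L[G]$ we may take a countable elementary submodel. So $\PP$ forces that there is a countable $\beta$-model of $\Ztwo+\neg\Theta$. This statement is $\Sigma^1_2$, so by Shoenfield's theorem it is true. The third part follows from the second and Theorem \ref{provable}.
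\end{proof}

In ZF, any non-principal ultrafilter on $\N$ expands the standard model of second-order arithmetic to a model of $\Ztwo+\EU$. So we have also shown that the existence of such an ultrafilter has a projective consequence which ZF, if consistent, does not prove. No model of ZF with the same reals as $M$ contains one.

\section{Adding Minimal Idempotents}
We now show that the bounds in Theorem \ref{unprovable} are sharp even for a much more special kind of ultrafilter. Write $S-n=\{m\mid m+n\in S\}$, and recall that a set is \emph{syndetic} if, for some $d$, it meets every interval of length $d$.

\begin{definition}
The axioms $\EUm$ consist of $\EU$ and the statement that, for every $S\in\UU$, the set $\{n\mid S-n\in\UU\}$ is syndetic and belongs to $\UU$.
\end{definition}

This is the formulation of ``$\UU$ is a minimal idempotent'' used in \cite{kreuzermin}. Write $\FS(h_i\mid i\geq e)$ for the set of nonempty finite sums of distinct terms $h_i$ with $i\geq e$. The principle \IHT{} says that for any sequence of colorings $\chi_e:\N\to2$ there are $0<h_0<h_1<\cdots$ such that each $\chi_e$ is constant on $\FS(h_i\mid i\geq e)$. It is provable in \ACAp{} \cite{bhs}, and so in \ATR{}. It follows from the existence of an idempotent ultrafilter \cite{ms}, so it cannot be omitted from the results below.

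\begin{definition}
A \emph{point} is a sequence $x=\langle x_i\mid i\in\N\rangle$ of sets. The shift is given by $(\sigma x)_i=x_i-1$, and $x\approx_k y$ means that $x_i$ and $y_i$ agree below $k$ for all $i<k$. Finite tuples of points are treated as points, with $\sigma$ and $\approx_k$ applied to each entry. We say that:
\begin{itemize}
\item $z\in O(x)$ if for every $k$ there is an $n$ with $\sigma^nx\approx_kz$,
\item $y$ is \emph{uniformly recurrent} if $\{n\mid\sigma^ny\approx_ky\}$ is syndetic for every $k$,
\item $x$ and $y$ are \emph{proximal} if for every $k$ there is an $n$ with $\sigma^nx\approx_k\sigma^ny$.
\end{itemize}
A \emph{central pair} is a pair $p=(x,y)$ of proximal points with $y$ uniformly recurrent. For such a pair, put
\[R_k(p)=\{n>k\mid\sigma^nx\approx_ky\text{ and }\sigma^ny\approx_ky\}.\]
\end{definition}

Note that $x\approx_{k+n}y$ implies $\sigma^nx\approx_k\sigma^ny$. So for a central pair the set of $n$ with $\sigma^nx\approx_k\sigma^ny$ contains arbitrarily long intervals, and has infinite intersection with each syndetic set. Hence the $R_k(p)$ form a decreasing sequence of infinite sets.

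We use three standard facts, all provable in \ACA{} (compare \cite[Section 5]{bhs}):
\begin{enumerate}
\item[(D1)] If $z\in O(x)$ and $u$ is a point, there is a $u'$ with $(z,u')\in O(x,u)$.
\item[(D2)] If $y$ is uniformly recurrent and $z\in O(y)$, then $z$ is uniformly recurrent and $y\in O(z)$.
\item[(D3)] Every $O(x)$ contains a uniformly recurrent point.
\end{enumerate}
The first is sequential compactness. The second holds because every finite pattern occurring in $y$ occurs there with bounded gaps. For the third, call a finite set of patterns avoidable if they are all absent from arbitrarily long stretches of $x$. This is an arithmetic property, so by going through the patterns in order we can form a maximal family whose finite subsets are avoidable. Compactness gives a $z\in O(x)$ containing no pattern from the family, and by maximality each pattern occurring in $z$ occurs with bounded gaps.

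The next lemma is, for the shift, the extension principle which Kreuzer \cite{kreuzermin} takes as an additional axiom. The construction of the $n_i$ in its proof follows Furstenberg \cite[Proposition 8.10]{furstenberg}.

\begin{lemma}\label{extend}
$\ACA+\IHT$ proves that for every central pair $p=(x,y)$ and every point $u$ there is a $v$ such that $((x,u),(y,v))$ is a central pair.
\end{lemma}
\begin{proof}
Since $(y,y)\in O(x,y)$, (D1) gives $(y,y,u')\in O(x,y,u)$. By (D3) there is a uniformly recurrent $(y',w')\in O(y,u')$. By (D2) we have $y\in O(y')$, so by (D1) and (D2) there is a uniformly recurrent $(y,w)\in O(y',w')$. Then $(y,y,w)\in O(x,y,u)$. As $(y,y,w)$ is uniformly recurrent, for each $k$ there are infinitely many $n$ with $\sigma^n(x,y,u)\approx_k(y,y,w)$. So the decreasing sets
\[C_k=\{n\in R_k(p)\mid\exists m\ \sigma^n(y,u)\approx_k\sigma^m(y,w)\}\]
are nonempty.

If $n\in C_k$ and $n'\in C_{k+n}$ then $n+n'\in C_k$. Indeed $\sigma^{n+n'}x\approx_k\sigma^ny\approx_ky$, the same holds with $y$ in place of $x$, and if $m$ is a witness for $n'$ then $n+m$ is a witness for $n+n'$. Put $k_0=0$, $n_i=\min C_{k_i}$, and $k_{i+1}=k_i+n_i$. By induction on the number of terms in a sum, $\FS(n_i\mid i\geq e)\subseteq C_{k_e}\subseteq C_e$.

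For a finite set $J$ put $s(\sum_{i\in J}2^i)=\sum_{i\in J}n_i$. Let $\chi_e(m)$ be the $e$th bit of $\sigma^{s(m)}u$, in some enumeration of $\N\times\N$, and apply \IHT{} to get $h_0<h_1<\cdots$. Among any $2^d$ numbers, some nonempty subfamily has sum divisible by $2^d$. So we can choose sums $g_0,g_1,\ldots$ of successive finite blocks of the $h_i$ such that all binary digits of $g_{j+1}$ equal to $1$ lie above those of $g_j$. Then $s$ is additive on distinct $g_j$. Put $m_j=s(g_j)$, and let $v$ be the point whose $e$th bit is $\chi_e(h_e)$. For every $k$ and all sufficiently large $e$, each $n\in\FS(m_j\mid j\geq e)$ satisfies
\[n\in C_k\quad\text{and}\quad\sigma^nu\approx_kv.\]

For such an $n$ we have $(y,v)\approx_k\sigma^n(y,u)\approx_k\sigma^m(y,w)$ for some $m$. So $(y,v)\in O(y,w)$, and $(y,v)$ is uniformly recurrent. For proximality, given $k$, take $e$ as above and let $n=m_e$. Take $n'=m_{e'}$ with $e'>e$ so large that $\sigma^{n'}(x,u)\approx_{k+n}(y,v)$. Then
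\[\sigma^n(y,v)\approx_k\sigma^{n+n'}(x,u)\approx_k(y,v)\approx_k\sigma^n(x,u).\qedhere\]
\end{proof}

The rest of the argument follows the forcing method of \cite{towsner} and \cite{ms}, with central pairs as conditions. The passage from central pairs to partial ultrafilters is as in \cite{kreuzermin}.

\begin{definition}
For central pairs $p=(x,y)$ and $q=(x',y')$, we write $q\preceq p$ if each $(x_i,y_i)$ is equal to some $(x'_j,y'_j)$. We write $S\in\UU_p$ if $R_k(p)\subseteq S$ for some $k$.
\end{definition}

These relations are arithmetic, as is being a central pair, and $q\preceq p$ implies $\UU_p\subseteq\UU_q$. A nonempty coded family of central pairs which is linearly ordered by $\preceq$ has a canonical lower bound, obtained by listing all the $(x_i,y_i)$ from all its members. This is a central pair because uniform recurrence and proximality involve only finitely many $i$ at a time.

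Fix a countable model $\mathcal{M}$ of $\ACA+\IHT$. Let $\mathcal{G}$ be a filter on its central pairs which meets every dense class definable in $\mathcal{M}$ with parameters, and interpret $\UU$ as $\bigcup_{p\in\mathcal{G}}\UU_p$.

Let $\phi$ be an arithmetic formula of $\mathcal{L}^\UU$ with set parameters from $\mathcal{M}$. We say $p=(x,y)$ \emph{covers} $\phi$ if, for each subformula $V\in\UU$ and all values of the number variables, the set $V$ is among the $x_i$. We write $\phi^p$ for the formula of $\mathcal{L}^2$ obtained by replacing $\UU$ by $\UU_p$. By Lemma \ref{extend}, the conditions covering $\phi$ are dense.

\begin{lemma}\label{arith}
$(\mathcal{M},\UU)$ satisfies $\ACA+\EUm$.
\end{lemma}
\begin{proof}
Clearly $\UU$ is a filter of sets which are infinite in $\mathcal{M}$. Given $S$, there are $p=(x,y)\in\mathcal{G}$ and $i$ with $S=x_i$. For $k>\max(i,n)$, the set $R_k(p)$ is contained in $S-n$ if $n\in y_i$, and is disjoint from $S-n$ otherwise. Taking $n=0$ shows that $\UU_p$ contains $S$ or its complement, and in general we get $\{n\mid S-n\in\UU\}=y_i$. If $S\in\UU$ then $0\in y_i$, so
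\[y_i\supseteq\{n\mid\sigma^ny\approx_{i+1}y\}\supseteq R_{i+1}(p).\]
Thus $y_i$ is syndetic and belongs to $\UU$, which proves $\EUm$.

The same computation shows that if $p$ covers $\phi$ then $\phi^p$ is equivalent to $\phi^q$ for all $q\preceq p$, and to $\phi$ itself when $p\in\mathcal{G}$. So comprehension for $\phi$ follows from comprehension for some $\phi^p$ in $\mathcal{M}$.
\end{proof}

\begin{lemma}\label{atr}
If $\mathcal{M}$ satisfies \ATR{} then $(\mathcal{M},\UU)$ satisfies $\ATR+\EUm$.
\end{lemma}
\begin{proof}
Work in $\mathcal{M}$. Let a well-ordering, an arithmetic formula $\theta(n,Y)$ of $\mathcal{L}^\UU$, and a condition $p$ be given. We define $p_a$ and $Y_a$ by recursion along the ordering. At stage $a$, let $Y^a$ be the join of the earlier $Y_b$, and let $p^a$ be the canonical lower bound of $p$ and the earlier $p_b$. Choose $p_a\preceq p^a$ covering $\theta(n,Y^a)$, and put $Y_a=\{n\mid\theta^{p_a}(n,Y^a)\}$.

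To make the choice definite, let $D$ be the join of $p^a$, $Y^a$, and the parameters. The sets computable from some $D^{(\omega\cdot m)}$ form a coded $\omega$-model of \ACAp{}, which satisfies Lemma \ref{extend}. So if $p^a$ is a central pair then a suitable $p_a$ is computable from $D^{(\omega^2)}$. We take the one with the least index, and let $p_a=p$ if there is none. The whole construction is now an arithmetic recursion along the well-ordering obtained by replacing each $a$ with a copy of $\omega^2+1$, so it can be carried out in \ATR. By arithmetic transfinite induction, each $p^a$ is a central pair and a suitable $p_a$ is always found.

A lower bound $q$ of $p$ and all the $p_a$ covers each $\theta(n,Y^a)$, and $Y_a=\{n\mid\theta^q(n,Y^a)\}$ for all $a$. So the conditions $q$ for which such a $Y$ exists are dense. One of them is in $\mathcal{G}$, and its $Y$ satisfies the recursion for $\theta$ in $(\mathcal{M},\UU)$.
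\end{proof}

\emph{Strong $\Sigma^1_k$ dependent choice} is the scheme
\[\exists Z\,\forall n\,\forall Y\,(\eta(n,Z^n,Y)\rightarrow\eta(n,Z^n,Z_n)),\]
where $\eta$ is a $\Sigma^1_k$ formula of $\mathcal{L}^2$ and $Z^n$ is the join of the $Z_i$ with $i<n$. It is provable in \PCA{k} for $k=1,2$, and for $k\geq3$ adding it to \PCA{k} gives a $\Pi^1_4$-conservative extension \cite[Section VII.6]{simpson}.

\begin{lemma}\label{comp}
If $k\geq1$ and $\mathcal{M}$ satisfies \PCA{k} and strong $\Sigma^1_k$ dependent choice, then $(\mathcal{M},\UU)$ satisfies $\PCA{k}+\EUm$.
\end{lemma}
\begin{proof}
For formulas consisting of set quantifiers followed by an arithmetic matrix, define forcing by recursion on the number of set quantifiers:
\begin{itemize}
\item if $\phi$ is arithmetic, $p\Vdash\phi$ means that $p$ covers $\phi$ and $\phi^p$ holds,
\item $p\Vdash\exists Y\psi$ means that $p\Vdash\psi$ for some $Y$,
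\item $p\Vdash\forall Y\psi$ means that no $q\preceq p$ forces $\exists Y\neg\psi$, where the negation is moved into the matrix.
\end{itemize}
By induction, forcing persists to stronger conditions, and if $\phi$ is $\Sigma^1_k$ or $\Pi^1_k$ then so is $p\Vdash\phi$. Also $\phi$ holds in $(\mathcal{M},\UU)$ if and only if some $p\in\mathcal{G}$ forces it. For arithmetic formulas this is in the proof of Lemma \ref{arith}, and the existential step is immediate. For the universal step, the conditions forcing one of $\forall Y\psi$ and $\exists Y\neg\psi$ are dense, and no condition forces both.

Let $\phi(n)$ be $\Sigma^1_k$, let $p$ be a condition, and work in $\mathcal{M}$. Given $Z$, say recursively that $i$ is \emph{accepted} if $Z_i$ is a central pair below $p$ and below $Z_j$ for every accepted $j<i$. This is arithmetic in $p$ and $Z^{i+1}$. Let $\eta(n,Z^n,Y)$ say that $Y$ is a central pair which forces $\phi(n)$ and lies below $p$ and below $Z_i$ for every accepted $i<n$. Take $Z$ from strong dependent choice for $\eta$, and let $q$ be the lower bound of $p$ and the $Z_i$ with $i$ accepted.

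If some $q'\preceq q$ forces $\phi(n)$, then $\eta(n,Z^n,q')$ holds, and hence so does $\eta(n,Z^n,Z_n)$. Then $n$ is accepted and $q\Vdash\phi(n)$. So there are densely many $q$ which force every instance $\phi(n)$ forced by any of their extensions. For such a $q$ in $\mathcal{G}$, we have $\{n\mid\phi(n)\}=\{n\mid q\Vdash\phi(n)\}$, and this set exists by comprehension in $\mathcal{M}$.
\end{proof}

\begin{theorem}\label{main}
Let $\mathcal{A}$ be either $\EU$ or $\EUm$.
\begin{enumerate}
\item If $T$ is one of $\ACA+\IHT$, \ATR{}, \PCA{1}, or \PCA{2}, then $T+\mathcal{A}$ is conservative over $T$.
\item If $T$ is \Ztwo{}, or \PCA{k} with $k\geq3$, then $T+\mathcal{A}$ is conservative over $T$ for $\Pi^1_4$ sentences, but not for $\Sigma^1_4$ sentences.
\end{enumerate}
\end{theorem}
\begin{proof}
For the theories in the first part, Lemmas \ref{arith}, \ref{atr}, and \ref{comp} expand every countable model of $T$ to a model of $T+\EUm$, and the completeness theorem applies.

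In the same way, a sentence of $\mathcal{L}^2$ provable in $\PCA{k}+\EUm$ is provable from \PCA{k} and strong $\Sigma^1_k$ dependent choice. If it is $\Pi^1_4$, it is therefore provable in \PCA{k}. The case of \Ztwo{} follows because a proof uses only finitely many axioms. The failure for $\Sigma^1_4$ sentences is Theorem \ref{unprovable}.
\end{proof}

The sentence $\Theta$ follows from the scheme of countable choice, while our conservation proof uses dependent choice. These schemes are known to differ over \Ztwo{} \cite{fgk}, and our coding, which relies on supports being finite, does not address the gap between them.

\begin{question}
If $T$ is \Ztwo{} together with the scheme of countable choice, is $T+\EU$ conservative over $T$?
\end{question}

We have also found only one new consequence of the ultrafilter, and it was designed for the purpose.

\begin{question}
Is there a natural axiomatization of the consequences of $\Ztwo+\EU$ in $\mathcal{L}^2$? Does $\Ztwo+\EUm$ have the same ones?
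\end{question}

\begin{thebibliography}{99}
\bibitem{bhs} A.~R. Blass, J.~L. Hirst, and S.~G. Simpson, \emph{Logical analysis of some theorems of combinatorics and topological dynamics}, Logic and Combinatorics, Contemp. Math. 65, Amer. Math. Soc., 1987, 125--156.

\bibitem{coquand} T.~Coquand, \emph{Forcing and non principal ultrafilter}, note, 2012. \url{https://www.cse.chalmers.se/~coquand/levin.pdf}.

\bibitem{enayat} A.~Enayat, \emph{From bounded arithmetic to second order arithmetic via automorphisms}, Logic in Tehran, Lect. Notes Log. 26, Assoc. Symbol. Logic, 2006, 87--113.

\bibitem{feferman} S.~Feferman, \emph{Some applications of the notions of forcing and generic sets}, Fund. Math. 56 (1965), 325--345.

\bibitem{fgk} S.-D. Friedman, V.~Gitman, and V.~Kanovei, \emph{A model of second-order arithmetic satisfying AC but not DC}, J. Math. Log. 19 (2019). arXiv:1808.04732.

\bibitem{furstenberg} H.~Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.

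\bibitem{hl} J.~D. Halpern and A.~L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971, 83--134.

\bibitem{harrington} L.~Harrington, \emph{Long projective wellorderings}, Ann. Math. Logic 12 (1977), 1--24.

\bibitem{jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{js} R.~B. Jensen and R.~M. Solovay, \emph{Some applications of almost disjoint sets}, Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84--104.

\bibitem{kl} V.~Kanovei and V.~Lyubetsky, \emph{A countable definable set containing no definable elements}, Math. Notes 102 (2017), 338--349.

\bibitem{kreuzer12} A.~P. Kreuzer, \emph{Non-principal ultrafilters, program extraction and higher-order reverse mathematics}, J. Math. Log. 12 (2012). arXiv:1109.4277.

\bibitem{kreuzermin} A.~P. Kreuzer, \emph{Minimal idempotent ultrafilters and the Auslander--Ellis theorem}, arXiv:1305.6530.

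\bibitem{ms} A.~Montalb\'an and R.~A. Shore, \emph{Conservativity of ultrafilters over subsystems of second order arithmetic}, J. Symb. Log. 83 (2018), 740--765.

\bibitem{simpson} S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{towsner} H.~Towsner, \emph{Ultrafilters in reverse mathematics}, J. Math. Log. 14 (2014). arXiv:1109.3902.
\end{thebibliography}

\end{document}
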